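\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{The Fichera layer has exactly one bound state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the bound states of the Dirichlet Laplacian in the Fichera layer, the union of three
perpendicular quarter-plane walls of equal thickness. Their number was known to be finite and
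nonzero. We prove that it equals one, and that the same is true for the three-dimensional cross.
This settles the three-dimensional case of a conjecture of Bakharev and Nazarov. We also obtain a
Hardy inequality on the orthogonal complement of the ground state, and deduce that the threshold of
the essential spectrum is neither an eigenvalue nor a resonance.

The results extend to layers with rounded edges, including a one-parameter family with $C^{1,1}$
boundary. For these we prove both existence and uniqueness of the bound state. The argument reduces
the problem to a scalar inequality on a half-line and is not computer-assisted.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivations}
A quantum particle confined between two parallel hard walls can be trapped when the walls are bent
\cite{DEK01,CEK04}. How many bound states appear depends on the shape of the layer at infinity. A
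layer built on a circular cone has infinitely many \cite{ET10,DOR15}, and this persists for other
cones with a smooth cross-section \cite{OBP18}.

Polyhedral cones behave differently. Dauge, Lafranche and Ourmi\`eres-Bonafos \cite{DLO18} studied
the layer built on an octant, which they named after Fichera, and proved that its discrete spectrum
is finite. Their finite element computations show a single eigenvalue for this layer, for a rounded
variant, and for a cross made of three thickened planes.

Bakharev and A.~I.~Nazarov \cite{BN21} then proved that Fichera layers and crosses have at least one
bound state in every dimension $n\ge3$. They noted that the number of bound states is unknown for
each such $n$ and conjectured that it equals one \cite[Remark~1]{BN21}. Finiteness, existence and
absence of bound states for other polyhedral layers are studied by Bakharev and Matveenko
\cite{BM24} and by Chesnel, S.~A.~Nazarov and Taskinen \cite{CNT24}, and monotonicity in the
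aperture is the subject of \cite{BM25}. To our knowledge, no explicit upper bound on the number of
bound states of the Fichera layer has been proved, and the existence of a threshold resonance has
not been decided.

For junctions of waveguides, both questions can often be answered by inserting Neumann cuts between
a bounded center and half-infinite cylinders, see \cite{Pa17} and the related works
\cite{NS14,BN17}. The three edges of the Fichera layer, however, remain connected to each other
through the walls. Cutting the walls produces truncated guides whose ground state energy lies below
the threshold \cite[\S2]{DLO18}. In this paper we estimate that loss precisely enough to see that it
creates only one negative direction.

\subsection{Main results}
The broken guide $\Gamma\subset\R^2$ and the Fichera layer $\Lambda\subset\R^3$ are both defined by
the condition
\[
   -1<\min_j x_j<0 .
\]
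We write $\cL_\cO$ for the positive Dirichlet Laplacian on a domain $\cO$, and $\lambda_1(\cO)$ for
the bottom of its spectrum. The following is known.

\begin{theorem}[\cite{DLO18,BN21}]\label{th:known}
The essential spectrum of $\cL_\Lambda$ is $[\lambda_1(\Gamma),+\infty)$. Its discrete spectrum is
finite \textup{\cite[Thm.~1.2]{DLO18}} and nonempty \textup{\cite[Thm.~2]{BN21}}.
\end{theorem}

Our main result gives the exact count and describes the threshold.

\begin{theorem}\label{th:main}
The operator $\cL_\Lambda$ has the following properties.
\begin{enumerate}[i)]
\item It has exactly one eigenvalue below its essential spectrum, and this eigenvalue is simple:
\[
   \sigma(\cL_\Lambda)=\{\lambda_1(\Lambda)\}\cup[\lambda_1(\Gamma),+\infty),
   \qquad \lambda_1(\Lambda)<\lambda_1(\Gamma).
\]
\item There is $c>0$ such that every $u\in H^1_0(\Lambda)$ orthogonal in $L^2(\Lambda)$ to the
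ground state satisfies
\[
   \int_\Lambda|\nabla u|^2-\lambda_1(\Gamma)\int_\Lambda|u|^2
   \ \ge\ c\int_\Lambda\frac{|u|^2}{1+|x|^2}\,.
\]
\item The threshold is neither an eigenvalue nor a resonance: a weak solution of
$-\Delta U=\lambda_1(\Gamma)U$ in $\Lambda$, $U=0$ on $\partial\Lambda$, that is bounded or square
integrable vanishes identically.
\end{enumerate}
\end{theorem}

Weak solutions are understood to be of class $H^1$ on every bounded part of the domain.

The method also covers the other three-dimensional geometries introduced in \cite{DLO18}. For
$x\in\R^d$, let $x^-$ be the vector with components $\min\{x_j,0\}$, and let $\one=(1,\dots,1)$.
Each condition below defines a guide when $d=2$ and a layer when $d=3$:
\[
\begin{array}{lll}
   \Gamma^\flat,\ \Lambda^\flat &:&
       \min_j x_j<0\ \text{ and }\ |(x+\tfrac12\one)^-|<\tfrac12,\\[3pt]
   \Gamma^\sharp_a,\ \Lambda^\sharp_a &:& a<|x^-|<a+1\qquad(a\ge0),\\[3pt]
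   \sX,\ \sY &:& \min_j|x_j+1|<1.
\end{array}
\]
The domains $\Lambda^\flat$ and $\Lambda^\sharp_0$ are the two layers with rounded exterior edges of
\cite[\S1.2]{DLO18}. For $a>0$, $\Lambda^\sharp_a$ has a $C^{1,1}$ boundary and is a dilate of the
layer $\mathscr L[\varepsilon]$ of \cite[\S6]{DLO18}, with $\varepsilon=1/(1+2a)$. Finally, $\sX$
and $\sY$ are the crosses, scaled to have thickness $2$.

\begin{theorem}\label{th:ext}
All three statements of Theorem \textup{\ref{th:main}} hold with $(\Lambda,\Gamma)$ replaced by
$(\Lambda^\flat,\Gamma^\flat)$, by $(\Lambda^\sharp_a,\Gamma^\sharp_a)$ for any $a\ge0$, or by
$(\sY,\sX)$.
\end{theorem}

For $\sY$, the existence of a bound state is due to \cite[Cor.~1]{BN21}. For the rounded layers we
know of no earlier existence proof. The conjecture of \cite{BN21} in dimensions $n\ge4$ is not
settled here.

\subsection{Notations}
All functions are taken real-valued, which is no restriction. A function is \emph{symmetric} if it
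is invariant under all permutations of its variables. It is \emph{odd} if it changes sign under at
least one transposition of two variables. The letters $c,C,M$ stand for positive constants that may
change from line to line.

\subsubsection{Domains}
Let $\widehat\Lambda$ and $\widehat\Gamma$ denote $\Lambda$ and $\Gamma$ with the Dirichlet
condition replaced by the Neumann condition on the outer boundary $\{\min_jx_j=-1\}$. They will
describe the even functions on the crosses. A \emph{model} $(\Omega,\Sigma)$ is one of the pairs
\[
   (\Lambda,\Gamma),\qquad(\Lambda^\flat,\Gamma^\flat),\qquad
   (\Lambda^\sharp_a,\Gamma^\sharp_a),\qquad(\widehat\Lambda,\widehat\Gamma).
\]
Every model is invariant under permutations of the coordinates and satisfies
\[
   \Omega\cap\{x_3>0\}=\Sigma\times\R_+,\qquad \Sigma\cap\{x_2>0\}=\cI\times\R_+,
\]
where $\cI=(-a-1,-a)$ for the third pair and $\cI=(-1,0)$ otherwise. The coordinate axes cut
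$\Sigma$ into the \emph{junction} $G=\Sigma\cap\R_-^2$ and two half-strips. The coordinate planes
cut $\Omega$ into the \emph{core} $K=\Omega\cap\R_-^3$, three copies of the \emph{bar}
$B=G\times\R_+$, and three copies of the \emph{wall} $P=\cI\times\R_+^2$. The union of the core and
the three bars is denoted by $N$.

\subsubsection{Quadratic forms}
Let $\cO$ be $\Omega$, $\Sigma$, or one of their pieces. The space $V(\cO)$ consists of the
functions in $H^1(\cO)$ that vanish on the part of $\partial\cO$ lying in the Dirichlet boundary of
the model. Let $\lambda$ be the bottom of the spectrum of the guide $\Sigma$. We set
\[
   \cQ_\cO(u)=\int_\cO|\nabla u|^2,\qquad
   q_\cO(u)=\cQ_\cO(u)-\lambda\|u\|_\cO^2,\qquad
   \|u\|_{*,\cO}^2=\int_\cO\frac{u^2}{1+|x|^2}\,,
\]
and drop the index when $\cO=\Omega$. Norms without a star, and all scalar products, are those of
$L^2$.

\subsubsection{Transverse modes}
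Let $(\nu_k,e_k)_{k\ge1}$ be the normalized eigenpairs of $-\partial^2$ on $\cI$ with the boundary
conditions of the model. Thus $\nu_k=(k-\frac12)^2\pi^2$ for $\widehat\Lambda$, and
$\nu_k=k^2\pi^2$ otherwise. The essential spectrum of the guide is $[\nu,+\infty)$ with
$\nu:=\nu_1$. We have $\lambda<\nu$ by Lemma \ref{lem:omega} below, so $\lambda$ is a simple
eigenvalue, with a positive symmetric eigenfunction $v$. We put
\[
   \omega_k=\sqrt{\nu_k-\lambda},\qquad \omega=\omega_1,\qquad
   \phi(t)=\sqrt{2\omega}\,e^{-\omega t}.
\]
The function $\phi$ has norm one in $L^2(\R_+)$. Since $\nu_2\ge4\nu$, we have
$\omega_2\ge2\omega$.

\subsection{Structure of the paper}
Section \ref{sec:2d} contains the two-dimensional estimates. In Section \ref{sec:crit} we derive from
them a criterion for uniqueness that involves only $\omega$ and two constants attached to the
bounded sets $G$ and $K$. We verify it for the Fichera layer in Section \ref{sec:fichera} and for
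the other domains in Section \ref{sec:ext}. Section \ref{sec:conc} lists what remains open. The
explicit lower bounds for $\omega$ are proved in Appendix \ref{sec:app}.

\section{Broken guides and quarter planes}\label{sec:2d}

\subsection{Reduction of a guide to its junction}
We eliminate the half-strips by the classical mode-matching procedure. For a symmetric $w\in V(G)$
and $E<\nu$, set
\[
   g_k(w)=\int_\cI w(x_1,0)\,e_k(x_1)\,\rd x_1,\qquad
   \gs_E(w)=\cQ_G(w)-E\|w\|_G^2+2\sum_{k\ge1}\sqrt{\nu_k-E}\;g_k(w)^2 .
\]

\begin{lemma}\label{lem:junction}
\begin{enumerate}[i)]
\item If $\gs_E(w)<0$ for some $w$, then $\lambda<E$.
\item The form $\gs:=\gs_\lambda$ is nonnegative. It is finite on the restrictions to $G$ of the
symmetric elements of $V(\Sigma)$, and $\gs(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa>0$ and $F\in H^1(\R_+)$ we have $\int(F'^2+\kappa^2F^2)\ge\kappa F(0)^2$, with equality
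for $F=e^{-\kappa t}$. Expanding along the $e_k$ in both half-strips, we get
$\cQ_\Sigma(W)-E\|W\|_\Sigma^2\ge\gs_E(W|_G)$ for every symmetric $W\in V(\Sigma)$. Conversely, if
$\gs_E(w)$ is finite, extend $w$ by $\sum_k g_k(w)\,e_k\,e^{-t\sqrt{\nu_k-E}}$ in each half-strip.
The extension belongs to $V(\Sigma)$ and achieves equality. Both claims follow.
\end{proof}

The next bounds, proved in Appendix \ref{sec:app} from point i), are the only quantitative
information on the guides that we need.

\begin{lemma}\label{lem:omega}
In every model $\lambda<\nu$. More precisely,
\[
   \omega>0.6\ \text{ for $\Gamma$ and $\Gamma^\flat$},\qquad
   \omega>0.85\ \text{ for $\widehat\Gamma$},\qquad
   \omega>\frac{0.27}{1+2a}\ \text{ for $\Gamma^\sharp_a$}.
\]
\end{lemma}

\subsection{Energy of a quarter plane}
Each wall is shared by two bars, so it cannot supply to both the full energy that appears in $\gs$.
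The following lemma measures the deficit. Its second part says that the deficit has rank one in each
transverse mode. This is a quantitative form of the elementary fact that the attractive Robin
Laplacian on a quadrant has a single discrete eigenvalue.

\begin{lemma}\label{lem:quarter}
Let $U\in H^1(\R_+^2)$ be symmetric and let $g(t)=U(0,t)$.
\begin{enumerate}[i)]
\item For every $\kappa>0$,
$\displaystyle\int_{\R_+^2}(|\nabla U|^2+\kappa^2U^2)
 \ge2\kappa\int_0^\infty\tanh(\kappa t)\,g(t)^2\,\rd t$.
\item We have
$\displaystyle\int_{\R_+^2}(|\nabla U|^2+\omega^2U^2)
 \ge2\omega\|g\|^2-\frac{2\omega}3\langle g,\phi\rangle^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By symmetry, the left-hand side is at least
$2\int_0^\infty\!\int_0^t(|\partial_sU|^2+\kappa^2U^2)\,\rd s\,\rd t$. The minimum of
$\int_0^t(F'^2+\kappa^2F^2)$ under the condition $F(0)=1$ is $\kappa\tanh(\kappa t)$.

ii) Consider $\ga(h)=\|h'\|^2-\omega h(0)^2$ on $H^1(\R_+)$. Integration by parts gives
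$\ga(\phi,h)=-\omega^2\langle\phi,h\rangle$. If $h\perp\phi$, then
$h(0)=-\int_0^\infty h'e^{-\omega t}\,\rd t$, so that $2\omega h(0)^2\le\|h'\|^2$. Hence
\begin{equation}\label{eq:a}
   \ga(h)\ge\omega h(0)^2\qquad\text{for } h\perp\phi.
\end{equation}
Let $R(U)=\int(|\nabla U|^2+\omega^2U^2)-2\omega\|g\|^2$. This is the value at $U$ of the form
$\ga\otimes1+1\otimes\ga+\omega^2$. Decompose
\[
   U=\alpha\,\phi\otimes\phi+h\otimes\phi+\phi\otimes h+Z,
\]
where $h\perp\phi$ and $Z$ is orthogonal to $\phi$ in each variable. The four terms are orthogonal
for this form, and the contribution of $Z$ is nonnegative by \eqref{eq:a}. Therefore
\[
   R(U)\ge-\omega^2\alpha^2+2\omega h(0)^2 .
\]
Put $X=\langle g,\phi\rangle$ and $y=\alpha\sqrt{2\omega}$. Then $X=y+h(0)$, and
\[
   R(U)\ge\omega\big(2(X-y)^2-\tfrac12y^2\big)
   =\tfrac{3\omega}2\big(y-\tfrac43X\big)^2-\tfrac{2\omega}3X^2 .\qedhere
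\]
\end{proof}

\section{Uniqueness of the bound state: A criterion}\label{sec:crit}

\subsection{Hardy inequality in codimension one}

\begin{theorem}\label{th:crit}
Let $(\Omega,\Sigma)$ be a model. Assume that there are a symmetric $\psi\in L^2(G)$ with
$\|\psi\|_G\le1$ and numbers $\gamma\ge0$, $\delta>0$ with the following properties.
\begin{enumerate}[{\rm(H1)}]
\item For all $w\in V(G)$, \ $\cQ_G(w)+\delta\langle w,\psi\rangle^2\ge\nu\|w\|_G^2$.
\item For symmetric $u\in V(K)$, \
$\cQ_K(u)+3\gamma\langle u|_{x_3=0},\psi\rangle^2\ge\nu\|u\|_K^2$.

For odd $u\in V(K)$, \ $\cQ_K(u)\ge\nu\|u\|_K^2$.
\item $\displaystyle\gamma+\frac{\delta\ln2}{\sqrt{\nu_2-\nu}}<2\omega$.
\end{enumerate}
Then $q(u)\ge c\|u\|_*^2$ for all $u$ in a subspace of codimension one of $V(\Omega)$.
\end{theorem}

The subspace is the kernel of
\[
   \ell(u)=\int_B(Su)(x)\,\psi(x_1,x_2)\,\phi(x_3)\,\rd x,
\]
where $Su$ is the mean of $u$ over the six permutations of the variables. In the proof we use the
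one-dimensional Hardy inequality in the form
\begin{equation}\label{eq:hardy}
   \int_0^\infty\frac{F(t)^2}{1+t^2}\,\rd t\le C\,[F]^2,\qquad [F]^2:=F(0)^2+\|F'\|^2 .
\end{equation}

\begin{proof}[Proof step 1: Symmetric functions, reduction to a half-line]
We begin with an estimate on the junction. Let $w\in V(G)$ be symmetric with $\gs(w)<\infty$, and
write $f=\langle w,\psi\rangle$ and $g=g_1(w)$. By (H1),
\begin{equation}\label{eq:s0}
   \gs(w)\ \ge\ \gs^0(w):=q_G(w)+2\omega g^2\ \ge\ \omega^2\|w\|_G^2+2\omega g^2-\delta f^2 .
\end{equation}
Since $\gs(v)=0$, this shows that $\langle v,\psi\rangle\ne0$. We rescale $v$ so that
$\langle v,\psi\rangle=1$ and set $\rho=g_1(v)$. Then \eqref{eq:s0} also gives
\begin{equation}\label{eq:rho}
   2\omega\rho^2\le\delta .
\end{equation}
The form $\gs$ is nonnegative and vanishes at $v$, so $\gs(w)=\gs(w-fv)$. As $w-fv\perp\psi$,
applying \eqref{eq:s0} to this function yields
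\[
   \gs(w)\ge\omega^2\|w-fv\|_G^2+2\omega(g-\rho f)^2 .
\]
Combining this with \eqref{eq:s0} and using the convexity of the square, we obtain for
$0\le\theta\le1$
\begin{equation}\label{eq:convex}
   \theta\gs(w)+(1-\theta)\gs^0(w)\ge
   \omega^2\|w-\theta fv\|_G^2+2\omega(g-\theta\rho f)^2-\delta(1-\theta)f^2 .
\end{equation}

Now let $u\in V(\Omega)$ be symmetric, so that $\frac13q(u)=\frac13q_K(u)+q_B(u)+q_P(u)$. For $t>0$
set
\[
   w(t)=u(\cdot,\cdot,t)|_G,\quad f(t)=\langle w(t),\psi\rangle,\quad
   g(t)=g_1(w(t)),\quad \theta(t)=\tanh(\omega_2t).
\]
Then $f\in H^1(\R_+)$, and $\gs(w(t))$ is finite for almost every $t$. By (H2) and $\|\psi\|_G\le1$,
\[
   \tfrac13q_K(u)\ge\tfrac13\omega^2\|u\|_K^2-\gamma f(0)^2,\qquad
   q_B(u)\ge\|f'\|^2+\int_0^\infty q_G(w(t))\,\rd t .
\]
In the wall, write $u=\sum_ke_k(x_1)U_k(x_2,x_3)$. Each $U_k$ is symmetric,
$U_k(0,t)=g_k(w(t))$, and $q_P(u)=\sum_k\int(|\nabla U_k|^2+\omega_k^2U_k^2)$. We apply Lemma
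\ref{lem:quarter}~ii) to $U_1$ and Lemma \ref{lem:quarter}~i) to the other modes. Since
$\tanh(\omega_kt)\ge\theta(t)$ for $k\ge2$, we find
\[
   q_P(u)\ge\int_0^\infty\Big(2\omega g^2+2\theta\sum_{k\ge2}\omega_k\,g_k(w)^2\Big)\rd t
   -\frac{2\omega}3\langle g,\phi\rangle^2 .
\]
Consequently
\[
   q_B(u)+q_P(u)\ge\|f'\|^2+\int_0^\infty\big(\theta\gs(w)+(1-\theta)\gs^0(w)\big)\,\rd t
   -\frac{2\omega}3\langle g,\phi\rangle^2 .
\]
We insert \eqref{eq:convex} and eliminate $g$. With $X=\langle g,\phi\rangle$ and
$Y=\rho\langle\theta f,\phi\rangle$, the Cauchy--Schwarz inequality and \eqref{eq:rho} give
\[
   2\omega\|g-\theta\rho f\|^2-\frac{2\omega}3X^2
   \ge2\omega\Big((X-Y)^2-\frac{X^2}3\Big)
   \ge-\omega Y^2\ge-\frac\delta2\langle\theta f,\phi\rangle^2 .
\]
We have proved that
\begin{equation}\label{eq:red}
   \tfrac13q(u)\ge\gh(f)+\tfrac13\omega^2\|u\|_K^2
   +\omega^2\int_0^\infty\|w-\theta fv\|_G^2\,\rd t,
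\end{equation}
where
\[
   \gh(f)=\|f'\|^2-\gamma f(0)^2-\delta\int_0^\infty(1-\theta)f^2\,\rd t
   -\frac\delta2\langle\theta f,\phi\rangle^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof step 2: The one-dimensional form]
From $1-\tanh t=2\sum_{n\ge1}(-1)^{n-1}e^{-2nt}$, the moments
$m_j=\int_0^\infty t^j(1-\tanh t)\,\rd t$ are
\[
   m_0=\ln2,\qquad m_1=\tfrac{\pi^2}{24}>0.411,\qquad m_2=\tfrac38\zeta(3)<0.451 .
\]
Put $b=\int_0^\infty(1-\theta)\,\rd t=m_0/\omega_2$. By (H3), $\gamma+\delta b<2\omega$.

Suppose first that $f\perp\phi$. Since $\phi^2\le2\omega$,
\[
   \langle\theta f,\phi\rangle^2=\langle(1-\theta)f,\phi\rangle^2
   \le2\omega b\int_0^\infty(1-\theta)f^2\,\rd t,
\]
and therefore
\begin{equation}\label{eq:h1}
   \gh(f)\ge\|f'\|^2-\gamma f(0)^2-\delta(1+\omega b)\int_0^\infty(1-\theta)f^2\,\rd t .
\end{equation}
Orthogonality also gives $f(t)=\int_0^\infty(1_{\{s<t\}}-e^{-\omega s})f'(s)\,\rd s$. Hence
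\begin{equation}\label{eq:point}
   f(t)^2\le\Big(\frac1{2\omega}+t-\frac2\omega(1-e^{-\omega t})\Big)\|f'\|^2
   \le\Big(\frac1{2\omega}-t+\omega t^2\Big)\|f'\|^2 .
\end{equation}
With $z=\omega/\omega_2\in(0,\frac12]$ we compute
\[
   (1+\omega b)\int_0^\infty(1-\theta)\Big(\frac1{2\omega}-t+\omega t^2\Big)\rd t
   =\frac b{2\omega}+\frac1{\omega_2^2}\Big(\frac{m_0^2}2-(1+m_0z)(m_1-m_2z)\Big).
\]
The concave function $z\mapsto(1+m_0z)(m_1-m_2z)$ exceeds $0.249$ at $z=0$ and at $z=\frac12$,
whereas $m_0^2/2<0.241$. So the right-hand side is at most $b/(2\omega)$, and
\eqref{eq:h1}--\eqref{eq:point} yield
\[
   \gh(f)\ge\Big(1-\frac{\gamma+\delta b}{2\omega}\Big)\|f'\|^2\ge c\,[f]^2
   \qquad\text{for }f\perp\phi .
\]

The form $\gh$ is continuous for the norm $[\,\cdot\,]$, because $f(t)^2\le(1+t)[f]^2$. Splitting off
the component along $\phi$ and using Young's inequality, we get
$\gh(f)+M\langle f,\phi\rangle^2\ge c\,[f]^2$ for every $f\in H^1(\R_+)$. In step 1 we have
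$\langle f,\phi\rangle=\ell(u)$ and $\|w\|_G\le\|w-\theta fv\|_G+|f|\,\|v\|_G$. Thus \eqref{eq:red}
and \eqref{eq:hardy} imply, for all symmetric $u\in V(\Omega)$,
\begin{equation}\label{eq:skeleton}
   q(u)+M\ell(u)^2\ge c\|u\|_{*,N}^2 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof step 3: Odd functions]
We claim that $q(u)\ge c\|u\|_*^2$ for odd $u$. This refines the symmetry argument of
\cite[\S3.3]{DLO18}. We may assume that $u$ changes sign when $x_2$ and $x_3$ are exchanged. Let
$D=\Omega\cap\{x_2<0,\ x_3<0\}$, which is the union of $K$ and the bar $\R_+\times G$. On
$\Sigma\times\R_+$, let $\widetilde u$ equal $u$ where $x_2<x_3$ and $0$ elsewhere. Since $u$
vanishes on $\{x_2=x_3\}$, we have $\widetilde u\in V(\Sigma\times\R_+)$, and
\[
   q(u)=q_D(u)+2q_{\Sigma\times\R_+}(\widetilde u)
   \ge q_D(u)+2\|\partial_3\widetilde u\|_{\Sigma\times\R_+}^2 .
\]
The sections of $u$ across the bar $\R_+\times G$ are odd, hence orthogonal to $\psi$. So (H1) and
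(H2) give $\cQ_D(u)\ge\nu\|u\|_D^2$. As $\lambda<\nu$, it follows that
$q_D(u)\ge c\|u\|_{H^1(D)}^2$.

The trace of $\widetilde u$ on $\{x_3=0\}$ vanishes for $x_2>0$ and equals the trace of $u|_D$ for
$x_2<0$. Its squared $L^2$ norm is therefore at most $Cq_D(u)$. The claim follows by applying
\eqref{eq:hardy} to $\widetilde u$ in the variable $x_3$.
\end{proof}

\begin{proof}[Proof step 4: Conclusion]
Let $A$ be the antisymmetrizer. For each of the three transpositions $\tau$, let
$\Pi_\tau=\frac12(1-\tau)-A$. From $\sum_\tau\tau=3(S-A)$ we get
$1=S+A+\frac23\sum_\tau\Pi_\tau$. The operators $S$, $A$, $\Pi_\tau$ are projections, and they are
symmetric for any permutation-invariant quadratic form $p$. Hence
\[
   p(u)=p(Su)+p(Au)+\tfrac23\sum_\tau p(\Pi_\tau u).
\]
The functions $Au$ and $\Pi_\tau u$ are odd. Taking $p=q+M\ell^2-c\|\cdot\|_{*,N}^2$, we see from
steps 2 and 3 that \eqref{eq:skeleton} holds for all $u\in V(\Omega)$.

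It remains to extend the weighted bound to the walls. Let $\eta=(L+|x|)^{-1}$ and
$\xi=(1-\eta^2)^{1/2}$, with $L>1$ so large that
\[
   |\nabla\eta|^2+|\nabla\xi|^2=\frac{\eta^4}{1-\eta^2}\le\frac{\omega^2}2\,\eta^2 .
\]
The IMS localization formula gives
$q(u)\ge q(\eta u)+q(\xi u)-\frac12\omega^2\|\eta u\|^2$. The transverse Poincar\'e inequality in the
walls gives $q(\eta u)\ge\omega^2\|\eta u\|^2-\nu\|\eta u\|_N^2$. By \eqref{eq:skeleton} and the
exponential decay of $\phi$, we have $q(\xi u)\ge-M\ell(\xi u)^2\ge-C\|u\|_{*,N}^2$. Altogether,
using \eqref{eq:skeleton} once more,
\[
   \tfrac12\omega^2\|\eta u\|^2\le q(u)+C\|u\|_{*,N}^2\le C\big(q(u)+M\ell(u)^2\big).
\]
This proves Theorem \ref{th:crit}.
\end{proof}

\subsection{Spectral consequences}
The next statement also applies to the cross $\sY$, for which $q$ is defined with
$\lambda=\lambda_1(\sX)<\nu=\pi^2/4$.

\begin{proposition}\label{prop:spec}
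Let $\Omega$ be one of $\Lambda$, $\Lambda^\flat$, $\Lambda^\sharp_a$, $\sY$. Assume that $q$ takes a
negative value, and that $q\ge c\|\cdot\|_*^2$ on a subspace $H$ of codimension one of
$H^1_0(\Omega)$. Then the three statements of Theorem \textup{\ref{th:main}} hold for $\Omega$.
\end{proposition}

\begin{proof}
i) The form $q$ is nonpositive on the spectral subspace of $\cL_\Omega$ for $(-\infty,\lambda]$.
This subspace meets $H$ only at $0$, so its dimension is at most one. Since $q$ takes a negative
value, it is spanned by a normalized eigenfunction $u_1$ with eigenvalue $\lambda-\Delta$, where
$\Delta>0$. In particular $\lambda$ is not an eigenvalue. As in \cite[\S3.1]{DLO18}, the Weyl
sequences $n^{-1/2}v(x_1,x_2)\,e^{ikx_3}\eta(x_3/n)$, with $\eta\in C_c^\infty(\R_+)$ and $v$ the
ground state of the guide, show that $[\lambda,+\infty)\subset\sigma(\cL_\Omega)$.

ii) Let $u\perp u_1$. Since $u_1\notin H$, we can write $u=u'+\alpha u_1$ with $u'\in H$. Then
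\[
   q(u)=q(u')+\Delta\alpha^2\ge c\|u'\|_*^2+\Delta\|\alpha u_1\|_*^2,
\]
and the triangle inequality concludes.

iii) Let $U$ be a weak solution at the threshold. For any Lipschitz function $\eta$ with bounded
support in $\overline\Omega$, testing the equation with $\eta^2U$ gives
\begin{equation}\label{eq:cacc}
   q(\eta U)=\int_\Omega|\nabla\eta|^2U^2 .
\end{equation}
We first show that
\begin{equation}\label{eq:growth}
   \int_{\Omega\cap\{|x|<R\}}U^2=O(R)\qquad\text{as }R\to\infty .
\end{equation}
Only the case of a bounded $U$ needs an argument. On the wall $\Omega\cap\{x_2>0,\ x_3>0\}$, let
$\eta$ be the minimum of $1$ and the distance from $(x_2,x_3)$ to the complement of $(0,R+1)^2$.
Then $\nabla\eta$ is supported in a set of volume $O(R)$, so
$(\nu-\lambda)\|\eta U\|^2\le q(\eta U)=O(R)$. The same holds on the other walls, of which $\sY$ has
twelve in all. The part of $\Omega\cap\{|x|<R\}$ where none of these cut-offs equals $1$ has volume
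$O(R)$. This proves \eqref{eq:growth}.

Now let $\eta_R$ equal $1$ for $|x|\le R$ and $0$ for $|x|\ge2R$, with $|\nabla\eta_R|\le1/R$. By
\eqref{eq:cacc} and \eqref{eq:growth}, $q(\eta_RU)=O(1/R)$. It follows that \eqref{eq:growth} also
holds for $\nabla U$. The equations for $U$ and $u_1$ show that
$\alpha_R=\langle\eta_RU,u_1\rangle$ satisfies
\[
   \alpha_R=-\frac1\Delta\int_\Omega\nabla\eta_R\cdot(U\nabla u_1-u_1\nabla U)=O(R^{-1/2}).
\]
By ii), $c\|\eta_RU-\alpha_Ru_1\|_*^2\le q(\eta_RU)+\Delta\alpha_R^2\to0$. Hence $U=0$.
\end{proof}

\section{Fichera layer: Exactly one bound state}\label{sec:fichera}

For $\Lambda$ and $\widehat\Lambda$ the junction is a square and the core is a cube, so (H1) and
(H2) can be checked by separation of variables.

\begin{lemma}\label{lem:cube}
Hypotheses \textup{(H1)} and \textup{(H2)} hold with
\[
   \delta=\frac{\pi^2}2,\quad\gamma=\frac{\pi^2}{21}\quad\text{for }\Lambda,
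   \qquad\qquad
   \delta=\frac{\pi^2}4,\quad\gamma=\frac{\pi^2}8\quad\text{for }\widehat\Lambda .
\]
\end{lemma}

\begin{proof}
Let $(\mu_j,\chi_j)_{j\ge0}$ be the normalized eigenpairs of $-\partial^2$ on $(-1,0)$ with the
Neumann condition at $0$ and the condition of the model at $-1$. For $\Lambda$ we have
$\mu_j=(j+\frac12)^2\pi^2$ and $\chi_j(0)^2=2$. For $\widehat\Lambda$ we have $\mu_j=j^2\pi^2$,
$\chi_0=1$, and $\chi_j(0)^2=2$ when $j\ge1$. In both cases
\[
   \delta=\nu-2\mu_0,\qquad \frac\nu3-\mu_0=\frac{\pi^2}{12},\qquad \mu_1>\nu .
\]
Thus (H1) holds with $\psi=\chi_0\otimes\chi_0$. Odd functions on the cube are orthogonal to
$\chi_0\otimes\chi_0\otimes\chi_0$, which gives the second part of (H2).

Let $u$ be symmetric, and set $c_j=\langle u,\chi_0\otimes\chi_0\otimes\chi_j\rangle$ and
$f=\langle u|_{x_3=0},\psi\rangle=\sum_{j\ge0}c_j\chi_j(0)$. Keeping only the tensor modes with at
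most one nonzero index, we get
\[
   \tfrac13\big(\cQ_K(u)-\nu\|u\|_K^2\big)\ge-\frac{\pi^2}{12}c_0^2+\sum_{j\ge1}(\mu_j-\delta)c_j^2 .
\]
By the Cauchy--Schwarz inequality,
\[
   c_0^2\chi_0(0)^2\le\Big(\frac1\gamma+\sum_{j\ge1}\frac2{\mu_j-\delta}\Big)
   \Big(\gamma f^2+\sum_{j\ge1}(\mu_j-\delta)c_j^2\Big).
\]
It therefore suffices that the first factor on the right be at most $12\chi_0(0)^2/\pi^2$.

For $\Lambda$, we have $\mu_j-\delta=\pi^2(j^2+j-\frac14)\ge\frac78\pi^2j(j+1)$, so this factor is
at most $(21+\frac{16}7)/\pi^2<24/\pi^2$. For $\widehat\Lambda$, the identity
$\sum_{j\ge1}(j^2-\frac14)^{-1}=2$ shows that it equals $(8+4)/\pi^2=12/\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:main}}]
Here $\nu_2-\nu=3\pi^2$, and $\ln2/(\sqrt3\,\pi)<0.128$. By Lemmas \ref{lem:cube} and
\ref{lem:omega},
\begin{equation}\label{eq:check}
   \gamma+\frac{\delta\ln2}{\sqrt{\nu_2-\nu}}<\frac{\pi^2}{21}+0.064\,\pi^2<1.11<1.2<2\omega .
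\end{equation}
So Theorem \ref{th:crit} applies. The form $q$ takes a negative value by Theorem \ref{th:known}, and
Proposition \ref{prop:spec} completes the proof.
\end{proof}

\section{Two extensions}\label{sec:ext}
This section proves Theorem \ref{th:ext}, by checking the two assumptions of Proposition
\ref{prop:spec}.

\subsection{Layers with rounded edges}

\begin{proposition}\label{prop:exist}
For $\Omega=\Lambda^\flat$ and for $\Omega=\Lambda^\sharp_a$, $a\ge0$, the form $q$ takes a negative
value.
\end{proposition}

\begin{proof}
We start from the trial function of \cite[Thm.~2]{BN21}. It does not fit into a rounded corner, so
we then modify it there without increasing its energy.

Let $m=\max\{x_1,x_2\}$ and $T=(\Sigma\times\R)\cap\{x_3>m\}$. For $\varepsilon>0$ set
$z_\varepsilon=v(x_1,x_2)e^{-\varepsilon x_3^+}$ on $T$, where $t^+=\max\{t,0\}$, and
$\Xi(s)=\int_s^\infty e^{-2\varepsilon t^+}\rd t$. We integrate in $x_3$, and then test the
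eigenvalue equation of $v$ with $\Xi(m)v$:
\[
   q_T(z_\varepsilon)\le\frac\varepsilon2\|v\|_\Sigma^2
   +\int_\Sigma(|\nabla v|^2-\lambda v^2)\,\Xi(m)
   =\frac\varepsilon2\|v\|_\Sigma^2
   +2\int_{\Sigma\cap\{x_1<x_2\}}v\,\partial_2v\;e^{-2\varepsilon x_2^+}.
\]
Extend $v$ by zero. As $\varepsilon\to0$, the right-hand side tends to
$-\int_\R v(t,t)^2\,\rd t<0$. Fix $\varepsilon$ such that $q_T(z_\varepsilon)<0$.

Let $o=-\frac12$ and $J=(0,\frac12)$ for $\Lambda^\flat$, and let $o=0$ and $J=(a,a+1)$ for
$\Lambda^\sharp_a$. The sets $T$ and $\Omega^3=\Omega\cap\{x_3>m\}$ coincide in $\{x_3>o\}$. Call
$T_-$ and $\Omega_-$ their parts in $\{x_3<o\}$. The set $\Omega_-$ is parametrized by
\[
   x=o\one-r(\cos\beta\cos\alpha,\ \cos\beta\sin\alpha,\ \sin\beta),\qquad
   r\in J,\quad 0<\alpha<\tfrac\pi2,\quad 0<\beta<\beta_0(\alpha),
\]
where $\tan\beta_0=\min\{\cos\alpha,\sin\alpha\}$. Define $u=z_\varepsilon$ on
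$\Omega^3\cap\{x_3>o\}$ and
\[
   u=\widetilde v(r,\alpha):=v(o-r\cos\alpha,\ o-r\sin\alpha)\quad\text{on }\Omega_- .
\]
The two definitions agree on $\{x_3=o\}$, and
\[
   q_{\Omega_-}(u)=\int_0^{\pi/2}\!\!\int_0^{\beta_0}\Big(
   \cos\beta\int_J(\widetilde v_r^{\,2}-\lambda\widetilde v^{\,2})\,r^2\rd r
   +\frac1{\cos\beta}\int_J\widetilde v_\alpha^{\,2}\,\rd r\Big)\rd\beta\,\rd\alpha .
\]
The first radial integral equals
$\int_J\big((r\widetilde v)_r^2-\lambda(r\widetilde v)^2\big)\rd r$. It is nonnegative, because
$r\widetilde v$ vanishes at both ends of $J$, $|J|\le1$ and $\lambda<\pi^2$. We may therefore
replace both $\cos\beta$ and $1/\cos\beta$ by the larger factor $1/\cos^2\beta$, whose integral is
$\tan\beta_0$. In the planar polar coordinates $(r,\alpha)$ we have $r\tan\beta_0=o-m$, so
\[
   q_{\Omega_-}(u)\le\int_{\Sigma\cap\{m<o\}}(|\nabla v|^2-\lambda v^2)(o-m)
   =q_{T_-}(z_\varepsilon).
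\]
Since $u$ is symmetric in $(x_1,x_2)$, it extends by even reflections to a symmetric element of
$H^1_0(\Omega)$. This extension satisfies $q(u)\le3q_T(z_\varepsilon)<0$.
\end{proof}

\begin{lemma}\label{lem:round}
Hypotheses \textup{(H1)--(H3)} hold for $\Lambda^\flat$ and for $\Lambda^\sharp_a$, $a\ge0$.
\end{lemma}

\begin{proof}
For $\Lambda^\flat$, the elements of $V(G)$ and $V(K)$ extend by zero to the square and the cube. So
(H1) and (H2) hold with the constants of $\Lambda$ and the restriction of the same $\psi$, and (H3)
is again \eqref{eq:check}.

For $\Lambda^\sharp_a$ we take $\gamma=0$ and $\delta=4.11\,(1+a)^{-2}$. Along each ray of the core,
\[
   \int_a^{a+1}(u_r^2-\pi^2u^2)\,r^2\rd r=\int_a^{a+1}\big((ru)_r^2-\pi^2(ru)^2\big)\rd r\ge0,
\]
which gives (H2).

Let $\psi$ be the normalized ground state of $\cQ_G$ on $V(G)$. For (H1) it suffices to show that
the first eigenvalue is at least $\pi^2-\delta$ and the second at least $\pi^2$. We use the standard
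bounds $j_{0,1}>2.4$ and $j_{0,2},\,j_{2,1}>\pi$ for zeros of Bessel functions. They imply
$\pi^2-j_{0,1}^2<4.11$. When $a=0$ the two eigenvalues are $j_{0,1}^2$ and $j_{2,1}^2$, and the claim
holds.

When $a>0$, we expand in the angular modes $\cos2n\alpha$, multiply by $\sqrt r$ and put $s=r-a$.
This leads to the forms
\[
   \int_0^1\Big(h'^2+\frac{4n^2-\frac14}{(s+a)^2}\,h^2\Big)\rd s,\qquad h\in H^1_0(0,1),\quad n\ge0.
\]
For $n\ge1$ they are bounded below by $\pi^2\|h\|^2$. For $n=0$ we use $s+a\ge(1+a)s$. With
$\sigma=(1+a)^{-2}$, the form is at least
\[
   (1-\sigma)\pi^2\|h\|^2+\sigma\int_0^1\Big(h'^2-\frac{h^2}{4s^2}\Big)\rd s .
\]
The last integral is the radial Dirichlet form of the unit disk. It is at least $j_{0,1}^2\|h\|^2$,
and at least $j_{0,2}^2\|h\|^2$ on a subspace of codimension one. This proves (H1).

Finally, Lemma \ref{lem:omega} gives $0.128\,\delta<0.53\,(1+a)^{-2}<0.54\,(1+2a)^{-1}<2\omega$,
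which implies (H3).
\end{proof}

Together with Theorem \ref{th:crit} and Proposition \ref{prop:spec}, these two results prove Theorem
\ref{th:ext} for the rounded layers.

\subsection{Three-dimensional cross}
Following \cite[\S5.2]{DLO18}, we split $H^1_0(\sY)$ into eight classes according to parity with
respect to the planes $x_j=-1$. The classes are orthogonal for $q$ and for the weight
$(1+|x+\one|^2)^{-1}$, which is comparable to $(1+|x|^2)^{-1}$. The ground state of $\sX$ is even, so
$\lambda_1(\sX)$ is the number $\lambda$ of the model $(\widehat\Lambda,\widehat\Gamma)$.

Restriction to $\{\min_jx_j>-1\}$ identifies the fully even class with $V(\widehat\Lambda)$. Here
$\nu_2-\nu=2\pi^2$, and Lemmas \ref{lem:cube} and \ref{lem:omega} give
\[
   \gamma+\frac{\delta\ln2}{\sqrt{\nu_2-\nu}}=\frac{\pi^2}8+\frac{\pi\ln2}{4\sqrt2}<1.62<1.7<2\omega .
\]
So Theorem \ref{th:crit} applies to this class.

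A function $u$ in any other class vanishes on one of the three planes, say $x_3=-1$. On the slab
$|x_3+1|<1$ we then have $\int|\partial_3u|^2\ge\nu\int u^2$, with $\nu=\pi^2/4$. Outside the slab,
$\sY$ is a cylinder over $\sX$. By the classical Hardy inequality,
\[
   q(u)\ge\Big(1-\frac\lambda\nu\Big)\int_\sY|\partial_3u|^2
   \ge\frac{\omega^2}{4\nu}\int_\sY\frac{u^2}{(x_3+1)^2}\,.
\]
Thus $q\ge c\|\cdot\|_*^2$ on a subspace of codimension one of $H^1_0(\sY)$. Since
$\lambda_1(\sY)<\lambda_1(\sX)$ by \cite[Cor.~1]{BN21}, Proposition \ref{prop:spec} ends the proof of
Theorem \ref{th:ext}.\qed

\section{Conclusion}\label{sec:conc}
The single bound state observed numerically in \cite{DLO18} for $\Lambda$, $\Lambda^\sharp_0$ and
$\sY$ is now established, and the threshold is non-resonant in each case. Condition (H3) indicates
the mechanism. Its left-hand side bounds the attraction that comes from the core and from the higher
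transverse modes, both of which act close to the vertex. The first transverse mode acts on the longer
scale $1/\omega$, and its deficit has rank one. When the short-range attraction is less than
$2\omega$, the two effects together cannot bind a second state.

Two questions remain. The first is the conjecture of \cite{BN21} for $n\ge4$, where the
cross-section of an edge is itself a layer and Lemma \ref{lem:junction} has no equally explicit
counterpart. The second is the count for regular polyhedral layers with other angles, where Lemma
\ref{lem:quarter} has to be replaced by an estimate on a sector.

\appendix
\section{Binding energy of the guides}\label{sec:app}
We prove Lemma \ref{lem:omega}. By Lemma \ref{lem:junction}~i), the bound $\omega>\kappa$ follows
once we have a symmetric $W\in V(G)$ with $\gs_E(W)<0$ for $E=\nu-\kappa^2$. In the first two cases
we use the coordinates $y=x+\one\in(0,1)^2$.

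\subsection{The guides $\Gamma^\flat$ and $\Gamma$}
Since $\Gamma^\flat\subset\Gamma$, it is enough to treat $\Gamma^\flat$. The function
$W_0=y_1\sin\pi y_2+y_2\sin\pi y_1$ solves the Helmholtz equation with eigenvalue $\pi^2$, vanishes
on the sides $y_j=0$, and equals $\sin\pi y_1$ on the side $y_2=1$. On the unit square, Green's
formula and direct integration give
\[
   \int(|\nabla W_0|^2-\pi^2W_0^2)=2\int_0^1\sin\pi y\,(\sin\pi y-\pi y)\,\rd y=-1,
   \qquad \int W_0^2=\frac13+\frac2{\pi^2}<0.54 .
\]
We cut $W_0$ off near the outer corner. The part of the square outside the unit disk centered at
$(1,1)$ is parametrized by
\[
   y=\sigma\,(1-\cos\alpha,\ 1-\sin\alpha),\qquad 0<\sigma<1,\quad 0<\alpha<\tfrac\pi2,
\]
and $G$ is the square with $\{\sigma\le\frac12\}$ removed. With $p=\cos\alpha+\sin\alpha-1$, we have
\[
   \rd y=\sigma p\,\rd\sigma\,\rd\alpha,\qquad |\nabla\sigma|=1/p,\qquad
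   0\le W_0\le2\pi y_1y_2=\pi\sigma^2p^2 .
\]
Let $\eta=0$ for $\sigma\le\frac12$, $\eta=(16-\sigma^{-4})/15$ for $\frac12<\sigma<1$, and $\eta=1$
in the disk. Then $W=\eta W_0$ is Lipschitz and belongs to $V(G)$. Since $p\le\sqrt2-1$ and
$\int_0^{\pi/2}p\,\rd\alpha=2-\frac\pi2$,
\[
   \int|\nabla\eta|^2W_0^2\le\pi^2\int_{1/2}^1\eta'(\sigma)^2\sigma^5\rd\sigma\int_0^{\pi/2}p^3\rd\alpha
   \le\frac{4\pi^2}{15}(\sqrt2-1)^2\Big(2-\frac\pi2\Big)<0.2 .
\]
By Green's formula, $\cQ_G(W)-\pi^2\|W\|_G^2=-1+\int|\nabla\eta|^2W_0^2$. Moreover
$g_1(W)^2=\frac12$ and the other $g_k(W)$ vanish. Hence $\gs_E(W)\le-0.8+0.54\kappa^2+\kappa$, which
is negative for $\kappa=0.6$.

\subsection{The guide $\widehat\Gamma$}
Take
\[
   W=\frac{\cos\frac{\pi y_1}2\,\cosh\kappa y_2+\cosh\kappa y_1\,\cos\frac{\pi y_2}2}{\cosh\kappa}\,.
\]
This function solves the Helmholtz equation with eigenvalue $E$, satisfies the Neumann condition on
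the sides $y_j=0$, and equals $\cos\frac{\pi y_1}2$ on the side $y_2=1$. Green's formula gives
\[
   \gs_E(W)=\kappa(1+\tanh\kappa)-\frac{2\pi^2}{\pi^2+4\kappa^2}\,.
\]
For $\kappa=0.85$, the first term is less than $1.45$ and the fraction is greater than $1.54$.

\subsection{The guides $\Gamma^\sharp_a$}
Let $\tau=(1+2a)^{-1}\in(0,1]$ and $\kappa=0.27\tau$. Take $W=h(|x|-a)$, where
\[
   h=\sum_{k=1}^4c_kh_k,\qquad h_k(s)=\sin k\pi s,\qquad
   (c_1,c_2,c_3,c_4)=(1,\ 0.14\tau,\ 0.04\tau,\ 0.02\tau).
\]
With $M_{jk}=\int_0^1(h_j'h_k'-\pi^2h_jh_k)(s+a)\,\rd s$, we have
\[
   \gs_E(W)=\frac\pi2\sum_{j,k}M_{jk}c_jc_k+\frac\pi2\kappa^2\int_0^1h^2\,(s+a)\,\rd s
   +\sum_k c_k^2\sqrt{(k^2-1)\pi^2+\kappa^2}\,.
\]
The diagonal entries are $M_{kk}=(k^2-1)\pi^2/(4\tau)$. Off the diagonal, $M_{jk}=0$ when $j+k$ is
even, and $M_{jk}=-\frac{jk-1}{(j-k)^2}-\frac{jk+1}{(j+k)^2}$ when $j+k$ is odd. Thus
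\[
   M_{12}=-\tfrac43,\qquad M_{14}=-\tfrac8{15},\qquad
   M_{23}=-\tfrac{132}{25},\qquad M_{34}=-\tfrac{552}{49},
\]
and the first term is at most
\[
   \frac\pi2\big((0.1915-0.3946)\tau-0.0771\tau^2\big)\le-0.319\tau-0.121\tau^2 .
\]
The integral $\int_0^1h_jh_k\,(s+a)\,\rd s$ equals $1/(4\tau)$ for $j=k$ and is nonpositive
otherwise. So the second term is at most $\frac\pi8\cdot0.27^2\cdot1.0216\,\tau\le0.03\tau$. The
third term is at most
\[
   0.27\tau+(5.45\cdot0.14^2+8.9\cdot0.04^2+12.2\cdot0.02^2)\tau^2\le0.27\tau+0.126\tau^2 .
\]
Adding up, $\gs_E(W)\le-0.019\tau+0.005\tau^2<0$. This completes the proof of Lemma
\ref{lem:omega}.\qed

\end{document}
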